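\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}\newcommand{\one}{\mathbf1}
\newcommand{\T}{\mathsf T}\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\mathbf e}\newcommand{\pp}{\mathfrak p}
\title{A fixed adjacency--degree spectrum determines almost every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a single matrix expression, independent of the order of the graph, whose spectrum determines almost every graph. Under the generalized Riemann hypothesis it can be taken to be $A+\pi D+\sqrt2\,J$, where $A$, $D$ and $J$ are the adjacency, degree and all-one matrices. Equivalently, for every transcendental $\alpha$, almost every graph is determined by the spectra of $\alpha D+(1-\alpha)A$ on the graph and on its complement. With one additional term, $A^2$, we obtain an unconditional result.

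A cospectral mate yields an orthogonal intertwiner that depends rationally on a parameter. Each of its poles carries an isotropic eigenvector orthogonal to the all-one vector. We exclude these eigenvectors through an unconditional equidistribution theorem for $A+\mu D$ modulo primes, with exponentially small total error. The intertwiner is therefore constant, and an integrality argument makes it a permutation.
\end{abstract}

\section{Introduction}
A spectrum is a short description of a graph, and it is expected to be a complete one for almost every graph. Haemers conjectured this for the adjacency matrix. Van Dam and Haemers asked more generally for a sensible matrix with this property \cite{vDH}. The usual candidates, including the Laplacian, signless Laplacian and Seidel matrices, are linear combinations of $A$, $D$, $J$ and $I$. Such combinations are called universal adjacency matrices \cite{HO}. Does one fixed member of this family determine almost every graph?

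We show that the answer is yes under the generalized Riemann hypothesis (GRH). The coefficient of $D$ can be any transcendental number. Its only role is to make one spectrum equivalent to the three-variable polynomial
\[
\det(tI-A-\mu D-\nu J).
\]
This polynomial is not a complete invariant: it agrees, for example, on any two cospectral regular graphs. Durfee and Martin studied it in connection with graph zeta functions and conjectured that invariants of this kind determine almost all graphs \cite{DM}. Without GRH, we prove the corresponding statement after adding the term $A^2$.

Our starting point is Lu's construction of an adjacency--degree polynomial whose trace separates all trees of order at most $N$ \cite{Lu}. It has degree at most $3N-2$, uses $O(N^2)$ gates, and changes with $N$. Its proof first recovers the pair $(A,D)$, pointed at the all-one vector $\one$, and then recovers the graph. We follow the same two steps for random graphs, with a matrix that has three or four terms and does not change with the order.

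The first step is the main one. If two graphs share the polynomial above, their pencils $A+\mu D$ are conjugate by an orthogonal matrix $Q(\mu)$ with rational function entries. If $Q$ is not constant, it has a nonreal pole. At that pole the pencil has an eigenvector $v$ with $\one^\T v=0$ and $v^\T v=0$. These two conditions and the eigenvalue equation impose three constraints on the two parameters $(\mu,t)$, so a solution should be rare.

To prove that it is rare, we reduce modulo primes. The vector $(A+\mu D)v$ is linear in the edge indicators, even though the diagonal depends on the other entries. Fourier inversion turns the eigenvalue equation into a problem about configurations of $n$ points in the plane $\F_p^2$. Every configuration of appreciable weight is nearly contained in a line or in a small set determined by a short sample. It follows that an exceptional eigenvector exists modulo $p$ with probability $O(1/p)$. A complex one, on the other hand, would survive modulo many primes. This last assertion is the only use of GRH.

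We do not prove Haemers' conjecture for $A$ itself, or the analogous statement for a fixed rational $\mu$. We have not removed GRH from the linear theorem. To our knowledge, no fixed universal adjacency matrix was previously known to determine almost every graph, even conditionally. Section~\ref{sec:prior} gives the comparisons with earlier work.

\section{The fixed matrices}
Graphs are simple and have vertex set $\{1,\ldots,n\}$. Probabilities refer to a uniformly random graph $G$, and \emph{with high probability} means with probability tending to one as $n\to\infty$. An invariant \emph{determines almost every graph} if, with high probability, every graph having the same invariant as $G$ is isomorphic to $G$. Primes on matrices refer to a second graph $G'$, which is arbitrary. By GRH we mean the Riemann hypothesis for Dedekind zeta functions of number fields.

Put $J=\one\one^\T$ and
\begin{align*}
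\Phi_G(t,\mu,\nu)&=\det(tI-A-\mu D-\nu J),\\
\Psi_G(t,a,b,c)&=\det(tI-A^2-aA-bD-cJ).
\end{align*}

\begin{theorem}[The linear family]\label{thm:linear}
Assume GRH. The polynomial $\Phi_G$ determines almost every graph.
\end{theorem}

\begin{theorem}[One quadratic term]\label{thm:quadratic}
Unconditionally, the polynomial $\Psi_G$ determines almost every graph.
\end{theorem}

\begin{corollary}[Fixed spectra]\label{cor:fixed}
Each of the following determines almost every graph, the first two under GRH and the third unconditionally.
\begin{enumerate}
\item The spectrum of $A+\mu D+\nu J$, for fixed real $\mu,\nu$ with $\mu$ transcendental and $\nu\notin\Q(\mu)$. An example is $A+\pi D+\sqrt2\,J$.
\item The pair of spectra of $A_\alpha=\alpha D+(1-\alpha)A$ on the graph and on its complement, for fixed transcendental $\alpha$.
\item The spectrum of $A^2+aA+bD+cJ$, for fixed real $a,b,c$ with $a,b$ algebraically independent and $c\notin\Q(a,b)$.
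\end{enumerate}
\end{corollary}
\begin{proof}
Since $J$ has rank one, each coefficient of $\Phi_G$ in $t$ has the form $f(\mu)+\nu g(\mu)$ with $f,g$ integer polynomials. Under the hypotheses of (1), its value determines $f$ and $g$. The same reasoning applied to $\Psi_G$ gives (3).

For (2), take $\mu=\alpha/(1-\alpha)$, which is transcendental. On the complement, $A+\mu D$ becomes
\[
J-A-\mu D+(\mu(n-1)-1)I.
\]
The two spectra therefore give $\Phi_G$ at $\nu=0$ and at $\nu=-1$. These determine $\Phi_G$, which is affine in $\nu$.
\end{proof}

The probabilistic input to Theorem~\ref{thm:linear} is the following estimate. It needs no hypothesis on zeta functions.

\begin{theorem}[Equidistribution of eigenvector equations]\label{thm:equi}
Let $n$ be sufficiently large and let $p$ be a prime with $64\le p\le n^{30}$. For every $\mu\in\F_p\setminus\{0,-1\}$ and every $t\in\F_p$,
\[
\sum_{v\in\F_p^n\setminus\{0\}}
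\Bigl|\Pr[(A+\mu D)v=tv]-p^{-n}\Bigr|\le(4/5)^n.
\]
\end{theorem}

A graph is \emph{controllable} if $\one,A\one,\ldots,A^{n-1}\one$ are linearly independent. Equivalently, $A$ has simple eigenvalues and no eigenvector orthogonal to $\one$. We use one result from random matrix theory.

\begin{theorem}[O'Rourke--Touri \cite{OT}]\label{thm:control}
With high probability, $G$ is controllable.
\end{theorem}

\section{A moving intertwiner forces an isotropic eigenvector}
Write $M(\mu)=A+\mu D$ and
\[
W(\mu)=[\,\one\ \ M(\mu)\one\ \ \cdots\ \ M(\mu)^{n-1}\one\,],
\qquad w(\mu)=\det W(\mu)\in\Z[\mu].
\]
For a controllable graph $w(0)\ne0$, so $w$ is a nonzero polynomial. An \emph{isotropic point} of such a graph consists of a nonreal root $\mu_0$ of $w$, an algebraic number $t_0$, and a nonzero vector $v\in\Q(\mu_0,t_0)^n$ satisfying
\begin{equation}\label{eq:isotropic}
(A+\mu_0D)v=t_0v,\qquad \one^\T v=0,\qquad v^\T v=0.
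\end{equation}
There is no complex conjugation in \eqref{eq:isotropic}.

\begin{lemma}[Rigidity away from isotropic points]\label{lem:rigid}
Let $G$ be controllable and have no isotropic point. If $\Phi_G=\Phi_{G'}$, there is a real orthogonal matrix $Q$ with
\begin{equation}\label{eq:pointed}
Q\one=\one,\qquad QA=A'Q,\qquad QD=D'Q.
\end{equation}
\end{lemma}
\begin{proof}
The determinant formula for a rank-one perturbation gives
\[
\Phi_G(t,\mu,\nu)
=\det(tI-M)\bigl(1-\nu\,\one^\T(tI-M)^{-1}\one\bigr).
\]
Hence $M$ and $M'$ have the same characteristic polynomial and the same moments $\one^\T M^k\one$. Equality of moments gives $W^\T W=W'^\T W'$. Equality of characteristic polynomials gives $MW=WC$ and $M'W'=W'C$ for a common companion matrix $C$. Thus $Q=W'W^{-1}$, a matrix over $\Q(\mu)$, satisfies
\begin{equation}\label{eq:rational}
Q^\T Q=QQ^\T=I,\qquad Q\one=\one,\qquad QM=M'Q.
\end{equation}

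Suppose that $Q$ has a pole at $\mu_0$, necessarily a root of $w$. Write
\[
Q=(\mu-\mu_0)^{-k}\bigl(R+O(\mu-\mu_0)\bigr),
\]
where $k\ge1$ and $R$ is a nonzero matrix over $\Q(\mu_0)$. The leading coefficients in \eqref{eq:rational} give
\[
RR^\T=0,\qquad R\one=0,\qquad M(\mu_0)R^\T=R^\T M'(\mu_0).
\]
The first identity shows that $R$, and hence $\mu_0$, is not real. By the third, the column space of $R^\T$ is invariant under $M(\mu_0)$. Choose an eigenvalue $t_0$ of the restriction and an eigenvector $v$ over $\Q(\mu_0,t_0)$. The first two identities give $v^\T v=0$ and $\one^\T v=0$. This is an isotropic point, contrary to the hypothesis.

The entries of $Q$ are therefore polynomials. They are bounded on $\R$ by orthogonality, so they are constant. Comparing powers of $\mu$ in $QM=M'Q$ proves \eqref{eq:pointed}.
\end{proof}

\section{Eigenvector equations modulo a prime}\label{sec:equi}
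We prove Theorem~\ref{thm:equi}. All asymptotic estimates in this section are uniform in $p,\mu,t$. Put $\ep(y)=\exp(2\pi\mathrm i y/p)$. For points $z=(x,y)$ and $z'=(x',y')$ of $\F_p^2$, define
\[
B(z,z')=xy'+x'y,\qquad
\beta(z,z')=B(z,z')+\mu(xy+x'y').
\]
The bilinear form $B$ is nondegenerate. Given $v,\xi\in\F_p^n$, set $z_i=(v_i,\xi_i)$ and $\beta_{ij}=\beta(z_i,z_j)$. Then
\[
\xi^\T(A+\mu D)v=\sum_{i<j}A_{ij}\beta_{ij}.
\]
Apply Fourier inversion to the equation $(A+\mu D)v=tv$. The frequency $\xi=0$ contributes $p^{-n}$. Since the edges are independent, the sum in Theorem~\ref{thm:equi} is at most
\begin{equation}\label{eq:fourier}
p^{-n}\sum_{v\ne0,\ \xi\ne0}F(z),
\qquad F(z)=\prod_{i<j}\bigl|\cos(\pi\beta_{ij}/p)\bigr|.
\end{equation}
Define the energy of the configuration $z=(z_1,\ldots,z_n)$ by
\[
\mathcal E(z)=\sum_{i<j}\sin^2(\pi\beta_{ij}/p).
\]
We have $F\le\exp(-\mathcal E/2)$. Configurations with $\mathcal E>4n\ln p$ therefore contribute at most one to $\sum F$. The others have a simple description.

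\begin{lemma}[Low-energy configurations]\label{lem:container}
There is a family $\mathcal C$ of $e^{o(n)}$ subsets of $\F_p^2$, each of size at most $p/2$, with the following property. If $\mathcal E(z)\le4n\ln p$, then all but at most $s=\lfloor n^{4/5}\rfloor$ of the points $z_i$ lie in one member of $\mathcal C$ or on one affine line.
\end{lemma}
\begin{proof}
Put $\eta=n^{-1/4}$ and
\[
\phi(u)=\frac1n\sum_{i=1}^n\ep(B(z_i,u)),\qquad u\in\F_p^2.
\]
Call $j$ \emph{good} if $\sum_{i\ne j}\sin^2(\pi\beta_{ij}/p)\le\sqrt n$. At most $8\sqrt n\ln p\le s$ indices are not good. For good $j$, including the term $i=j$, we have $\sum_i|\ep(\beta_{ij})-1|^2\le8\sqrt n$. Hence for good $j,j'$,
\[
\sum_i|\ep(\beta_{ij}-\beta_{ij'})-1|^2\le32\sqrt n.
\]
The difference $\beta_{ij}-\beta_{ij'}$ equals $B(z_i,z_j-z_{j'})$ plus a term independent of $i$. It follows that
\begin{equation}\label{eq:largecoef}
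|\phi(z_j-z_{j'})|\ge1-16/\sqrt n\ge1-\eta.
\end{equation}

Sample $m=\lceil n^{2/3}\rceil$ indices independently and uniformly. Let $\widetilde\phi$ be the corresponding average over the sampled points. Hoeffding's inequality bounds the probability that $|\widetilde\phi(u)-\phi(u)|>\eta$ by $4\exp(-m\eta^2/4)$. A union bound over the $p^2$ values of $u$ shows that some sample has error at most $\eta$ everywhere. Fix it and put
\[
\B=\{u:|\widetilde\phi(u)|\ge1-2\eta\}.
\]
This set contains zero and is determined by $m$ points of $\F_p^2$. By \eqref{eq:largecoef}, all good points lie in one translate of $\B$. If $|\B|\le p/2$, use that translate. If $\B$ lies in a one-dimensional subspace, the good points lie on an affine line.

Suppose that neither alternative holds. Let $\B^+$ be the sum of twenty copies of $\B$, and let $H$ be its stabilizer under translation. Kneser's theorem \cite{Kneser} gives
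\[
|\B^+|\ge20|\B+H|-19|H|.
\]
If $H$ is trivial, this is at least $10p-19$. If $H$ is a line, then $\B$ meets at least two of its cosets and the bound is at least $21p$. Otherwise $|\B^+|=p^2$. In every case $|\B^+|\ge8p$.

With $i,i'$ independent and uniform, define
\[
\delta(u)=\Bigl(\E_{i,i'}\bigl|\ep(B(z_i-z_{i'},u))-1\bigr|^2\Bigr)^{1/2}.
\]
Then $\delta(u)^2=2(1-|\phi(u)|^2)$, and $\delta$ is subadditive by the triangle inequality. On $\B$ we have $|\phi|\ge1-3\eta$, so $\delta^2\le12\eta$. On $\B^+$ we therefore have $\delta^2\le4800\eta$. Put
\[
\psi(y)=\E_{u\in\B^+}\ep(B(y,u)).
\]
Averaging over $u$ gives
\[
\E_{i,i'}\bigl(1-\operatorname{Re}\psi(z_i-z_{i'})\bigr)\le2400\eta.
\]
For some $i'$, Markov's inequality shows that all but $4800\eta n\le s$ points lie in
\[
z_{i'}+\{y:\operatorname{Re}\psi(y)\ge1/2\}.
\]
By Parseval's identity, $\sum_y|\psi(y)|^2=p^2/|\B^+|\le p/8$. This set consequently has at most $p/2$ elements.

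Both kinds of small set are specified by the sampled points and a translation. There are at most $2p^{2m+2}=e^{o(n)}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
The number of configurations with all but $s$ points in a member of $\mathcal C$ is at most
\[
|\mathcal C|\binom ns p^{2s}(p/2)^{n-s}\le e^{o(n)}(p/2)^n.
\]
For these we use $F\le1$.

Now suppose that all but $s$ points lie on an affine line $\ell$, and recall that $v,\xi\ne0$. We claim that for some index $i_0$ the function $z\mapsto\beta(z_{i_0},z)$ on $\ell$ is a nonconstant polynomial of degree at most two in an affine parameter.

If $\ell$ is not parallel to an axis, its quadratic coefficient is nonzero for every $i_0$, because $\mu\ne0$. If $\ell=\{(x,c):x\in\F_p\}$, the function is affine in $x$ with slope $\xi_{i_0}+\mu c$. For $c=0$, choose $i_0$ with $\xi_{i_0}\ne0$. For $c\ne0$, choose $z_{i_0}\in\ell$; the slope is then $(1+\mu)c\ne0$. Lines parallel to the other axis are treated in the same way, using $v\ne0$. This proves the claim.

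A nonconstant linear or quadratic exponential sum has absolute value at most $\sqrt p$. By Cauchy--Schwarz and $p\ge64$,
\[
\sum_{z\in\ell}\bigl|\cos(\pi\beta(z_{i_0},z)/p)\bigr|
\le\sqrt{p\,(p+\sqrt p)/2}\le3p/4.
\]
Specify $\ell$, the index $i_0$, a set $S$ of $s+1$ indices containing $i_0$ and all the exceptions, and the points indexed by $S$. There are $e^{o(n)}$ choices. Retain in $F$ only the factors joining $i_0$ to indices outside $S$, and sum over the remaining points independently. The total contribution is at most $e^{o(n)}(3p/4)^n$.

Thus \eqref{eq:fourier} is at most $e^{o(n)}(3/4)^n$, which is at most $(4/5)^n$ for large $n$.
\end{proof}

\section{From a complex pole to many primes}\label{sec:primes}
Let $K$ be a number field of degree $m$ and discriminant $\Delta_K$, and let $\pi_K(x)$ count its prime ideals of norm at most $x$. Under GRH, the effective prime ideal theorem \cite{LO,Serre} states that, for $x\ge2$,
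\begin{equation}\label{eq:pit}
\pi_K(x)=\operatorname{Li}(x)+O\bigl(\sqrt x\,(\ln|\Delta_K|+m\ln x)\bigr),
\end{equation}
with an absolute implied constant. From now on put $x=n^{20}$. At most $m\sqrt{2x}$ prime ideals of norm at most $2x$ have residue degree greater than one. Consequently, if
\begin{equation}\label{eq:fieldsize}
m\le n^3,\qquad \ln|\Delta_K|=O(n^7\ln n),
\end{equation}
then $K$ has $(1+o(1))x/\ln x$ prime ideals of residue degree one with norm in $(x,2x]$. The estimate is uniform over these fields.

\begin{proposition}[Isotropic points are rare]\label{prop:rare}
Assume GRH. For large $n$, the probability that $G$ is controllable and has an isotropic point is at most $3n^{-16}$.
\end{proposition}
\begin{proof}
Call a prime $p\in(x,2x]$ \emph{bad} for $G$ if the equations \eqref{eq:isotropic} have a solution over $\F_p$ with $\mu_0\notin\{0,-1\}$ and $v\ne0$.

The form $v^\T v$ is a nonzero quadratic polynomial on the hyperplane $\one^\T v=0$. It therefore has at most $2p^{n-2}$ zeros there. Every solution $v$ has $p-1$ nonzero multiples. Summing Theorem~\ref{thm:equi} over $\mu$ and $t$ gives
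\[
\Pr[p\text{ is bad}]
\le\frac{p^2}{p-1}\bigl(2p^{-2}+(4/5)^n\bigr)\le\frac3p.
\]
The expected number of bad primes is thus at most three. By Markov's inequality, it suffices to show that an isotropic point produces at least $n^{16}$ bad primes.

Let $(\mu_0,t_0,v)$ be one, and put $K=\Q(\mu_0,t_0)$. Since $\deg w\le\binom n2$ and $t_0$ is an eigenvalue of $M(\mu_0)$, the degree $m$ of $K$ is at most $n^3$. Each entry of $M(\mu)^k\one$ has coefficient $\ell_1$ norm at most $(2n)^k$. Hence $w$ has coefficient $\ell_1$ norm at most $H=(2n)^{n^2}$.

Let $a$ be the leading coefficient of $w$. Then $a\mu_0$ is an algebraic integer, with all conjugates bounded by $2H$. The number $at_0$ is an eigenvalue of $aA+a\mu_0D$. It is therefore also an algebraic integer, with all conjugates bounded by $3nH$. The elements
\[
(a\mu_0)^i(at_0)^j,\qquad
0\le i<[\Q(\mu_0):\Q],\quad 0\le j<[K:\Q(\mu_0)],
\]
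form a $\Q$-basis of $K$ consisting of algebraic integers. Their conjugates are bounded by $(3nH)^{n^2}$. Bounding the discriminant of this basis gives
\[
|\Delta_K|\le\bigl(m!\,(3nH)^{n^2m}\bigr)^2,
\]
so \eqref{eq:fieldsize} holds. At most $m$ prime ideals lie above a rational prime. Hence at least $x/(2n^3\ln x)$ primes in $(x,2x]$ lie below a prime ideal of residue degree one.

Discard the divisors of
\[
a\,N_{K/\Q}(a\mu_0)\,N_{K/\Q}(a\mu_0+a).
\]
This integer is nonzero because $\mu_0$ is not real, and the logarithm of its absolute value is $O(n^5\ln n)$. At least $n^{16}$ primes remain.

For each of them choose a prime ideal $\pp$ of residue degree one above it. Both $\mu_0$ and $t_0$ are integral at $\pp$, and $\mu_0\not\equiv0,-1\pmod\pp$. Rescale $v$ so that the least $\pp$-adic valuation of its coordinates is zero. Reducing \eqref{eq:isotropic} modulo $\pp$ shows that the prime is bad.
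\end{proof}

The same two estimates have a further consequence, which includes the signless Laplacian $A+D$.

\begin{corollary}[Irreducibility]\label{cor:irreducible}
Assume GRH and fix an integer $\mu\notin\{0,-1\}$. With high probability, the characteristic polynomial of $A+\mu D$ is irreducible over $\Q$.
\end{corollary}
\begin{proof}
For $p\in(x,2x]$, let $Z_p$ count the lines in $\F_p^n$ spanned by eigenvectors. Theorem~\ref{thm:equi} gives $\E Z_p\le1+o(1)$.

Factor the characteristic polynomial as $\prod g_i^{m_i}$ with distinct monic irreducible $g_i$. The discriminant of $\prod g_i$ is a nonzero integer of absolute value $\exp(O(n^2\ln n))$. Discard its prime divisors. For the remaining primes, different $g_i$ have disjoint roots in $\F_p$, and the roots of $g_i$ correspond to the degree-one prime ideals of $\Q[t]/(g_i)$ above $p$. Each such root has an eigenspace of dimension at least $m_i$: a real symmetric matrix is diagonalizable, and reduction cannot increase rank.

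These fields satisfy \eqref{eq:fieldsize}. Uniformly in $G$, we obtain
\[
\sum_{x<p\le2x}Z_p\ge(1-o(1))\frac{x}{\ln x}\sum_i m_i.
\]
Taking expectations gives $\E\sum_i m_i\le1+o(1)$. Since $\sum_i m_i$ is a positive integer, it equals one with high probability.
\end{proof}

\section{Pointed reconstruction for random graphs}\label{sec:lattice}
It remains to turn the orthogonal matrix in \eqref{eq:pointed} into a graph isomorphism. This section is unconditional.

Let $P_d$ be the coordinate projection onto the vertices of degree $d$. Define $\Lambda_G$ to be the smallest subgroup of $\Z^n$ that contains $\one$ and is invariant under $A$ and all the $P_d$.

\begin{lemma}[An integral criterion]\label{lem:integral}
If $\Lambda_G=\Z^n$, every real orthogonal matrix satisfying \eqref{eq:pointed} is a permutation matrix. In particular, $G\cong G'$.
\end{lemma}
\begin{proof}
The identity $QD=D'Q$ implies $QP_d=P'_dQ$ for every $d$. The group $\{y\in\Z^n:Qy\in\Z^n\}$ therefore contains $\one$ and is invariant under $A$ and the $P_d$. It contains $\Lambda_G$, so $Q$ has integer entries. An integer orthogonal matrix is a signed permutation matrix, and $Q\one=\one$ makes all the signs positive.
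\end{proof}

\begin{lemma}[Random generators]\label{lem:generators}
For $k\ge s\ge1$, the probability that $k$ independent uniform vectors in $\{0,1\}^s$ fail to generate $\Z^s$ is at most $s!\,k^s2^{s-k}$.
\end{lemma}
\begin{proof}
Failure implies that the vectors do not span $\F_r^s$ for some prime $r\le\max(2,s!)$. Indeed, if their rational rank is deficient we take $r=2$. Otherwise the index of their span divides a nonzero minor, whose absolute value is at most $s!$.

Fix $r$ and reveal the vectors in order. A proper subspace of $\F_r^s$ contains at most half of $\{0,1\}^s$. If the final span is proper, then outside some set of $s-1$ steps every vector lies in the proper span of its predecessors. This has probability at most $\binom{k}{s-1}2^{-(k-s+1)}$. Sum over the at most $s!$ primes.
\end{proof}

\begin{proposition}\label{prop:lattice}
With high probability, $\Lambda_G=\Z^n$.
\end{proposition}
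\begin{proof}
For fixed $0<\gamma<1$, put
\[
\tau_\gamma=\frac n2+\sqrt{\frac{(1-\gamma)n\ln n}{2}}.
\]
If $X$ is binomial with success probability $1/2$ and $n-O(\sqrt n)$ trials, and $y=\tau_\gamma+O(\sqrt n)$, Stirling's formula gives
\begin{equation}\label{eq:binomial}
\Pr[X\ge y]=n^{\gamma-1+o(1)},\qquad
\max_{j\ge y}\Pr[X=j]=n^{\gamma-3/2+o(1)}.
\end{equation}
A \emph{degree class} is the set of all vertices with a given degree. We first check that the following hold with high probability.
\begin{enumerate}
\item[(a)] Classes of degree at least $\tau_{1/5}$ have at most one vertex.
\item[(b)] Classes of degree at least $\tau_{3/5}$ have at most $n^{1/8}$ vertices.
\item[(c)] All classes have at most $4\sqrt n$ vertices.
\item[(d)] For $\gamma=1/5$ and $\gamma=3/5$, at least $n^{\gamma-o(1)}$ vertices have degree at least $\tau_\gamma+4\sqrt n$.
\end{enumerate}
The degrees of a fixed set of vertices become independent after conditioning on the edges inside that set. By \eqref{eq:binomial}, the expected number of pairs violating (a) is at most
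\[
n^{2-4/5-13/10+o(1)}=o(1).
\]
For (b), take $m=\lceil n^{1/8}\rceil$ and sum over the degree and an $m$-set of vertices. The bound is
\[
n(en/m)^m n^{(-9/10+o(1))m}=o(1).
\]
For (c), take $m=\lceil4\sqrt n\rceil$. A binomial variable with $n-m$ trials has point probabilities at most $(n-m)^{-1/2}$. The bound becomes $n(e/4+o(1))^m=o(1)$.

The count in (d) has mean $n^{\gamma+o(1)}$. Two of its indicators share only one edge, and conditioning on that edge bounds their covariance by $n^{2\gamma-3+o(1)}$. The variance is therefore at most $n^{\gamma+o(1)}+n^{2\gamma-1+o(1)}$. Chebyshev's inequality proves (d).

For a vertex set $C$, let $K_\gamma(C)$ be the set of vertices outside $C$ having at least $\tau_\gamma$ neighbours outside $C$. It depends only on $G-C$. Conditional on $G-C$, the neighbourhoods in $C$ of its members are independent and uniform.

Apply Lemma~\ref{lem:generators} with each of the two choices
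\[
(\gamma,s,k)=\bigl(1/5,\ n^{1/8},\ \lceil n^{1/6}\rceil\bigr),
\qquad
(\gamma,s,k)=\bigl(3/5,\ 4\sqrt n,\ \lceil n^{4/7}\rceil\bigr).
\]
A union bound over all $C$ with $|C|\le s$ gives failure probability at most $\exp(O(s\ln n))2^{-k}=o(1)$. Thus, for all these sets simultaneously, $|K_\gamma(C)|\ge k$ implies that the neighbourhood vectors generate $\Z^C$.

By (d), the size condition always holds. The set $K_\gamma(C)$ contains every vertex outside $C$ of degree at least $\tau_\gamma+4\sqrt n$, and $n^{\gamma-o(1)}-s\ge k$ in both cases.

We now generate the standard basis vectors $e_u$. If $u$ has degree $d\ge\tau_{1/5}$, then $e_u=P_d\one\in\Lambda_G$ by (a). Let $C$ be a class of degree $d\ge\tau_{3/5}$. Every $u\in K_{1/5}(C)$ has degree at least $\tau_{1/5}$, so its neighbourhood vector $P_dAe_u$ belongs to $\Lambda_G$. By (b), these vectors generate $\Z^C$.

Hence $e_u\in\Lambda_G$ for every vertex of degree at least $\tau_{3/5}$. Repeating the argument with $K_{3/5}(C)$ and (c) covers every remaining class.
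\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Theorem~\ref{thm:control} and Propositions~\ref{prop:rare} and~\ref{prop:lattice}, with high probability $G$ is controllable, has no isotropic point, and satisfies $\Lambda_G=\Z^n$. If $\Phi_{G'}=\Phi_G$, Lemma~\ref{lem:rigid} supplies an orthogonal matrix satisfying \eqref{eq:pointed}. Lemma~\ref{lem:integral} gives $G'\cong G$.
\end{proof}

\section{A quadratic term, without the Riemann hypothesis}
In the family $A^2+aA$, any two eigenvalues can be made to coincide while the others stay away. These crossings expose the individual entries of $D$ in an eigenbasis of $A$. They replace the arithmetic argument of Section~\ref{sec:primes}.

\begin{lemma}[Recovery from crossings]\label{lem:crossing}
If $G$ is controllable and $\Psi_G=\Psi_{G'}$, there is a real orthogonal matrix satisfying \eqref{eq:pointed}.
\end{lemma}
\begin{proof}
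Let $\lambda_1,\ldots,\lambda_n$ be the distinct eigenvalues of $A$, and put
\[
\ell_r=t-\lambda_r^2-a\lambda_r.
\]
We have $\Psi_G(t,a,0,0)=\prod_r\ell_r$. By unique factorization, $A'$ has the same eigenvalues. Choose corresponding orthonormal eigenbases $u_r,u'_r$, and put $w_r=\one^\T u_r$ and $w'_r=\one^\T u'_r$. Controllability gives $w_r\ne0$.

The dependence of $\Psi_G$ on $c$ determines
\[
h(t,a,b)=\one^\T(tI-A^2-aA-bD)^{-1}\one.
\]
Since $h(t,a,0)=\sum_r w_r^2/\ell_r$, we get $w_r^2=(w'_r)^2$. Change the signs of the $u'_r$ so that $w_r=w'_r$. Differentiation gives
\begin{equation}\label{eq:derivative}
\partial_bh(t,a,0)=\sum_{r,s}\frac{w_rw_s\,u_r^\T Du_s}{\ell_r\ell_s}.
\end{equation}

The functions $1/(\ell_r\ell_s)$ with $r\le s$ are linearly independent. In a linear relation, multiplying by $\ell_r^2$ and restricting to $\ell_r=0$ first removes each diagonal term. For $r\ne s$, the lines $\ell_r=0$ and $\ell_s=0$ meet at
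\[
(t,a)=(-\lambda_r\lambda_s,\,-\lambda_r-\lambda_s).
\]
At this point $\ell_k=-(\lambda_k-\lambda_r)(\lambda_k-\lambda_s)$, which is nonzero for $k\ne r,s$. Multiplying the relation by $\prod_k\ell_k$ and evaluating there removes the term indexed by $(r,s)$.

Comparing \eqref{eq:derivative} for the two graphs now gives $u_r^\T Du_s=(u'_r)^\T D'u'_s$ for all $r,s$. The orthogonal map $Qu_r=u'_r$ satisfies \eqref{eq:pointed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
With high probability $G$ is controllable and $\Lambda_G=\Z^n$, by Theorem~\ref{thm:control} and Proposition~\ref{prop:lattice}. Apply Lemmas~\ref{lem:crossing} and~\ref{lem:integral}.
\end{proof}

\section{Relation to prior constructions}\label{sec:prior}
The passage through pointed adjacency--degree representations comes from Lu \cite{Lu}, whose tree reconstruction step rests on McKay's work \cite{McKay} and its pointed refinement by Lu and Li. The aim of forcing a rational object to be constant is also taken from \cite{Lu}, where an integer degree is bounded by a small residue. Here the obstruction is a pole, and it is excluded only for typical graphs. Our theorems do not replace the result for trees, where cospectrality is common \cite{Schwenk,McKay}.

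Johnson and Newman connected the spectra of a graph and its complement with orthogonal matrices fixing $\one$ \cite{JN}. Wang and Xu developed this into an arithmetic method, in which a prime dividing a denominator produces an isotropic vector in the kernel of the transposed walk matrix \cite{WX,Wang}. Lemma~\ref{lem:rigid} is a function-field version of that mechanism. The polynomial $\det(tI-A-\mu D)$ was studied by Wang, Li, Lu and Xu \cite{WLLX}, and the matrices $A_\alpha$ by Nikiforov \cite{Nikiforov}. Corollary~\ref{cor:fixed}(2) is the transcendental-parameter analogue of the conjecture that almost all graphs are determined by their generalized spectrum.

For the adjacency matrix itself, Koval and Kwan proved that exponentially many graphs are determined by their spectrum \cite{KK}. Richer invariants have also been studied. Wang and Zhao consider multivariate spectra with parameters attached to the degree classes \cite{WZ}. Xiang obtains spectral determination of random graphs in a class of natural graph matrices that allows entrywise products \cite{Xiang}. The matrices here have a bounded number of parameters and use no entrywise operation. Starting from vertices of exceptional degree, as in Section~\ref{sec:lattice}, is the idea of Babai, Erd\H{o}s and Selkow \cite{BES}.

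The combination of finite-field estimates with the prime ideal theorem is due to Breuillard and Varj\'u \cite{BV}. It was applied to characteristic polynomials by Eberhard \cite{Eberhard} and, for symmetric matrices, by Ferber, Jain, Sah and Sawhney \cite{FJSS}. Corollary~\ref{cor:irreducible} follows their scheme. Proposition~\ref{prop:rare} applies it to an overdetermined system in two parameters.

In Lemma~\ref{lem:container}, the growth of sets of large Fourier coefficients follows Hal\'asz \cite{Halasz}, and the use of a small sample to specify a container follows Campos, Mattos, Morris and Morrison \cite{CMMM}. Treating the vector and the Fourier frequency together, as one planar configuration, is what accommodates the dependent diagonal $\mu D$ in Theorem~\ref{thm:equi}.

\end{document}
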